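\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbk}{{\Bbbk}}
\newcommand{\kbar}{{\overline{\Bbbk}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\hdisc}{\tfrac{1}{2}\operatorname{disc}}
\newcommand{\edge}[1]{\mathrel{\overset{#1}{\rule[0.5ex]{1.8em}{0.4pt}}}}

\begin{document}

\title[Regular pairs by completing the square]{The normal form of a regular
pair of quadratic forms in characteristic 2 by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgachev and Duncan found a normal form for the equations of a smooth
intersection of two quadrics in $\bbP^{2m}$ over any field of
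characteristic~2. We prove their theorem by a short induction that removes
two variables and completes the square. The classification of pairs of
alternating forms is not used, and the criterion for smoothness in terms of
the half-discriminant follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Two quadratic forms $q_0,q_1$ on an $n$-dimensional vector space $E$ over a
field $\bbk$ cut out a subscheme $X=V(q_0,q_1)$ of the projective space $|E|$
of lines in $E$. As in \cite{DD}, the pair is called \emph{regular} when $X$
is smooth over $\bbk$ and has codimension $2$.

Over the complex numbers, a regular pair is diagonal in suitable coordinates.
This goes back to Cauchy and Jacobi. Arbitrary pairs were studied by
Weierstrass and Kronecker; see \cite{Wat76} for the theory in characteristic
different from $2$. In characteristic $2$ a diagonal form has zero polar
form, so other normal forms are needed. For even $n$, U.~Bhosle \cite{Bhosle}
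gave one when the Pfaffian of the pencil has distinct roots.

We consider the case of characteristic $2$ and odd $n=2m+1$. Here the role of
the discriminant is played by M.~Kneser's \emph{half-discriminant}, whose
definition is given in Section~\ref{sec:prelims}. Once a volume form on $E$
is fixed, it attaches to the pair a binary form
\begin{equation}\label{eq:Delta}
\Delta(t_0,t_1)=\hdisc(t_0q_0+t_1q_1)=\sum_{j=0}^n a_j\,t_0^{n-j}t_1^j .
\end{equation}
I.~Dolgachev and A.~Duncan proved the following \cite[Theorem~1.1]{DD}.

\begin{thm}\label{thm:main}
Suppose that $\bbk$ is any field of characteristic $2$, that
$\dim E=n=2m+1\ge3$, and that the pair $(q_0,q_1)$ is regular. Fix any volume
form on $E$ and define $a_0,\ldots,a_n$ by \eqref{eq:Delta}. Then there are
coordinates $x_0,\ldots,x_m,y_0,\ldots,y_{m-1}$ on $E$ and constants
$r_0,\ldots,r_{n-2}\in\bbk$ for which
\begin{equation}\label{eq:main}
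\begin{aligned}
q_0&=\sum_{i=0}^{m}a_{2i}x_i^2+\sum_{i=0}^{m-1}x_{i+1}y_i
      +\sum_{i=0}^{m-1}r_{2i+1}y_i^2,\\
q_1&=\sum_{i=0}^{m}a_{2i+1}x_i^2+\sum_{i=0}^{m-1}x_iy_i
      +\sum_{i=0}^{m-1}r_{2i}y_i^2 .
\end{aligned}
\end{equation}
\end{thm}

The proof in \cite{DD} has two substantial inputs. The first, which carries
most of the weight, is Kronecker's theorem for alternating forms: every pair
is an orthogonal sum of a nonsingular pair and standard singular blocks
(\cite[Theorem~3.3]{LS99}; see also \cite{Scharlau,Wat77}). The second is the
theorem of D.~Leep and L.~Schueller \cite[Theorem~5.1]{LS02} that $\Delta$ has
distinct roots, which is used to show that the nonsingular summand is absent.
The most elementary treatment of Kronecker's theorem for skew-symmetric forms
that we know is that of I.~Kozlov \cite{Koz11}, in characteristic different
from $2$. It grows a block from a radical vector, keeping track of two nested
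sequences of subspaces in order to split the block off. Pencils of constant
rank have also been classified by M.~L.~Fania and E.~Mezzetti \cite{FM}, using
vector bundles on $\bbP^1$ and $1$-generic matrices.

Our proof uses none of these results, and it never splits off a block. The
point is that the condition ``every member of the pencil has corank one''
survives the removal of two suitably chosen variables. By induction, the pair
is then in normal form up to multiples of a single variable $y_0$, and these
are absorbed by completing the square. Beyond elementary linear algebra and
the definition of the Pfaffian with its transformation rule, we need only the
Jacobian criterion and the fact that two plane conics meet.

The first and last steps, namely Lemma~\ref{lem:corank} and the comparison of
coefficients with $\Delta$, follow \cite[\S\S3--4]{DD} and are proved here in
full. What replaces the classification is the induction in
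Proposition~\ref{prop:mixed}. The statement of that proposition is a known
case of Kronecker's theorem. The idea of shrinking a pencil by means of a
kernel vector is also familiar, from the staircase algorithms of
P.~Van~Dooren \cite{VD} and of R.~Byers, V.~Mehrmann and H.~Xu \cite{BMX},
and from linear bi-Poisson reduction \cite[\S4.1]{Koz24}. We have not seen
it used to prove Theorem~\ref{thm:main}.

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:pencils}
extracts the one consequence of regularity that we need.
Section~\ref{sec:normal} contains the proof of Theorem~\ref{thm:main} and
ends by deducing the theorem of Leep and Schueller in this setting.

\section{Preliminaries on quadratic forms}
\label{sec:prelims}

From now on $\bbk$ has characteristic $2$, its algebraic closure is $\kbar$,
and $E$ has odd dimension $n=2m+1$.

\subsection{Polar forms}
The \emph{polar form} of a quadratic form $q$ is
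$b(v,w)=q(v+w)+q(v)+q(w)$. If $q=\sum_{i\le j}c_{ij}z_iz_j$, then the
matrix $B$ of $b$, which we call the \emph{polar matrix}, has zero diagonal
and entries $B_{ij}=B_{ji}=c_{ij}$ for $i<j$. It is alternating, so its rank
is even and at most $2m$.

We write $q\equiv q'$ when $q$ and $q'$ have the same polar form. In any
system of coordinates, this means that they have the same mixed terms
$c_{ij}z_iz_j$ with $i<j$. In particular, multiples of squares of linear
forms can be dropped from a congruence.

\subsection{The half-discriminant}
In characteristic $2$ the Pfaffian of an alternating matrix involves no
signs. It is the sum, over all partitions of the index set into pairs, of the
product of the entries indexed by those pairs.

Call coordinates $z_1,\ldots,z_n$ \emph{unimodular} if
$z_1\wedge\cdots\wedge z_n$ is the chosen volume form. In such coordinates,
let $\omega$ be the vector whose $i$th coordinate is the Pfaffian of $B$ with
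row $i$ and column $i$ removed. Following \cite[\S2]{DD}, define
\[
\hdisc(q)=q(\omega).
\]
The vector $\omega$ is the same in all unimodular coordinates. Indeed, for a
linear form $\ell$, written as a row, we have
$\ell(\omega)=\Pf\left(\begin{smallmatrix}0&\ell\\ \ell^{T}&B
\end{smallmatrix}\right)$, and $\Pf(g^TMg)=\det(g)\Pf(M)$.
In \eqref{eq:Delta} this definition is applied with $t_0,t_1$ as
indeterminates.

\section{Pencils of quadratic forms}
\label{sec:pencils}

Let $b_0,b_1$ be the polar forms of $q_0,q_1$. We say that the pair
$(q_0,q_1)$ has \emph{constant corank one} if $t_0b_0+t_1b_1$ has rank $2m$
for every non-zero $(t_0,t_1)\in\kbar^2$. We allow $m=0$, in which case every
pair has this property.

\begin{lem}\label{lem:corank}
If $n\ge3$, a regular pair has constant corank one.
\end{lem}

\begin{proof}
Work over $\kbar$. If $t_0b_0+t_1b_1$ has rank less than $2m$, then its
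radical has dimension at least $3$, since the rank is even. Two conics in a
projective plane meet, so $q_0$ and $q_1$ have a common zero $v\ne0$ in this
radical. The differentials of $q_0$ and $q_1$ at $v$ are $b_0(v,-)$ and
$b_1(v,-)$, and they satisfy $t_0b_0(v,-)+t_1b_1(v,-)=0$. By the Jacobian
criterion, $X$ is not smooth of codimension $2$ at $[v]$.
\end{proof}

\section{Normal forms}
\label{sec:normal}

\subsection{The mixed terms}

\begin{prop}\label{prop:mixed}
If $(q_0,q_1)$ has constant corank one, then there are coordinates
$x_0,\ldots,x_m,y_0,\ldots,y_{m-1}$ on $E$, defined over $\bbk$, such that
\begin{equation}\label{eq:mixed}
q_0\equiv\sum_{i=0}^{m-1}x_{i+1}y_i,\qquad
q_1\equiv\sum_{i=0}^{m-1}x_iy_i .
\end{equation}
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$ there are no mixed terms, so let $m\ge1$.

\emph{Removing two variables.}
Choose a basis whose first vector lies in the radical of $b_0$, and call the
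first coordinate $x_0$. Then no mixed term of $q_0$ contains $x_0$. The mixed
terms of $q_1$ containing $x_0$ add up to $x_0y_0$, where $y_0$ is a linear
form in the other $2m$ coordinates. Let $B_t$ be the polar matrix of
$t_0q_0+t_1q_1$.

If $y_0=0$, the row and column of $x_0$ in $B_t$ vanish. The determinant of
the remaining block is homogeneous of degree $2m>0$ in $t_0,t_1$, so it has a
non-trivial zero over $\kbar$. There the rank of $B_t$ is less than $2m$,
contrary to hypothesis. Hence $y_0\ne0$, and we may take $y_0$ to be one of
those $2m$ coordinates.

Now set $x_0=y_0=0$. Deleting the row and column of $y_0$ lowers the rank of
$B_t$ by at most $2$. The row and column of $x_0$ are then zero, so deleting
them does not change the rank. Thus the resulting pair in $2m-1$ variables
again has constant corank one. By induction, we can choose these variables
$x_1,\ldots,x_m,y_1,\ldots,y_{m-1}$ so that
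\begin{equation}\label{eq:step}
q_0\equiv \ell\,y_0+\sum_{i=1}^{m-1}x_{i+1}y_i,\qquad
q_1\equiv (x_0+\ell')\,y_0+\sum_{i=1}^{m-1}x_iy_i ,
\end{equation}
where $\ell$ and $\ell'$ are linear forms in these $2m-1$ variables.

\emph{Completing the square.}
Write $\ell=cx_1+\sum_{i=1}^{m-1}(\alpha_ix_{i+1}+\beta_iy_i)$. Since
$y_0^2\equiv0$,
\[
q_0\equiv cx_1y_0+\sum_{i=1}^{m-1}(x_{i+1}+\beta_iy_0)(y_i+\alpha_iy_0).
\]
Take the factors in this sum as the new $x_{i+1}$ and $y_i$. They differ from
the old ones by multiples of $y_0$, so \eqref{eq:step} still holds, now with
$\ell=cx_1$ and a new $\ell'$. We have $c\ne0$, since otherwise the mixed
terms of $q_0$ would involve only $2m-2$ variables, whereas $b_0$ has rank
$2m$. Taking $cy_0$ as the new $y_0$ and $c^{-1}(x_0+\ell')$ as the new $x_0$
gives \eqref{eq:mixed}.
\end{proof}

\subsection{The square terms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
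By Lemma~\ref{lem:corank} and Proposition~\ref{prop:mixed}, there are
coordinates satisfying \eqref{eq:mixed}. Multiplying every $x_i$ by
$\lambda\in\bbk^\times$ and every $y_i$ by $\lambda^{-1}$ preserves
\eqref{eq:mixed} and multiplies the wedge product of the coordinates by
$\lambda$. So we may assume that they are unimodular. Restoring the square
terms, we obtain \eqref{eq:main} with some constants $a'_j$ in place of the
$a_j$. It remains to show that $a_j'=a_j$.

The non-zero entries of the polar matrix of $t_0q_0+t_1q_1$ are the labels on
the edges of the path
\[
x_0\edge{t_1}y_0\edge{t_0}x_1\edge{t_1}y_1\edge{t_0}\cdots
\edge{t_1}y_{m-1}\edge{t_0}x_m .
\]
If $y_i$ is removed, two paths with an odd number of vertices remain, and
their vertices cannot be paired along edges. If $x_i$ is removed, there is
exactly one such pairing. It uses $i$ edges labelled $t_1$ on the left and
$m-i$ edges labelled $t_0$ on the right. Hence the vector
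$\omega=\omega(t)$ of Pfaffians has coordinates
\begin{equation}\label{eq:omega}
x_i=t_0^{m-i}t_1^i,\qquad y_i=0 .
\end{equation}
Evaluating $t_0q_0+t_1q_1$ at this vector gives
\[
\Delta=\sum_{i=0}^m(a'_{2i}t_0+a'_{2i+1}t_1)\,t_0^{2m-2i}t_1^{2i}
      =\sum_{j=0}^n a'_j\,t_0^{n-j}t_1^j .
\]
Comparison with \eqref{eq:Delta} finishes the proof.
\end{proof}

\begin{remark}
Regularity entered only through Lemma~\ref{lem:corank}. The normal form
\eqref{eq:main} therefore holds for every pair of constant corank one.
\end{remark}

\subsection{The criterion for regularity}

The following result of Leep and Schueller \cite[Theorem~5.1]{LS02} is an
input to the proof in \cite{DD}. It was not needed above, and it can now be
read off from the normal form.

\begin{corollary}
For $n=2m+1\ge3$, a pair is regular if and only if $\Delta$ has exactly $n$
distinct zeros in $\bbP^1(\kbar)$.
\end{corollary}

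\begin{proof}
Work over $\kbar$. Each of the two conditions implies constant corank one.
For the first, this is Lemma~\ref{lem:corank}. For the second, if the rank
drops at a point of $\bbP^1$, then all coordinates of $\omega(t)$ vanish
there, and $\Delta=(t_0q_0+t_1q_1)(\omega(t))$ vanishes there to order at
least $2$. So we may assume that the pair has the form \eqref{eq:main}.

For $t\ne0$, the vector \eqref{eq:omega} is non-zero and satisfies
$y_i=t_0x_{i+1}+t_1x_i=0$ for $0\le i<m$, so it spans the radical of
$t_0b_0+t_1b_1$. By the Jacobian criterion, the pair fails to be regular
exactly when $q_0(\omega(t))=q_1(\omega(t))=0$ for some $t\ne0$. Now
$\Delta=t_0\,q_0(\omega(t))+t_1\,q_1(\omega(t))$, and both $q_j(\omega(t))$
are polynomials in $t_0^2,t_1^2$. Therefore
$\partial\Delta/\partial t_j=q_j(\omega(t))$. Thus regularity fails exactly
when $\Delta$ and its two partial derivatives have a common zero in $\bbP^1$,
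that is, when $\Delta$ is zero or has a multiple root.
\end{proof}

\end{document}
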